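\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}

\def\bR{\mathbf{R}}
\def\cN{\mathcal{N}}
\def\scrH{\mathscr{H}}
\def\scrL{\mathscr{L}}
\def\eps{\epsilon}
\def\indc{\mathbf{1}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Supp}{\operatorname{supp}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[Folds of Rough Monokinetic Measures]{Folds of Rough Monokinetic Measures:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a Hamiltonian flow transport a probability density carried by the graph of a continuous, sublinear vector field on $\bR^N$ with gradient in $L^{N,1}_{loc}$. Bardos, Golse, Markowich and Paul estimated the number of folds in the transported graph and described the transported measure. Their proof rests on the area and coarea formulas for Sobolev--Lorentz maps. We prove the same theorems, with the same assumptions and constants, without quoting any area or coarea formula or any theorem on Lorentz spaces. The argument consists of one bound on the volume of a tube of trajectories, followed by a pointwise computation of the transported density.
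\end{abstract}

\maketitle

\section{Motivation}\label{S-Motiv}

Let $\psi_\eps$ solve the Schr\"odinger equation with oscillating initial data
$$
i\eps\partial_t\psi_\eps=-\tfrac12\eps^2\Delta_x\psi_\eps+V(x)\psi_\eps\,,\qquad\psi_\eps(0,x)=a^{in}(x)e^{iS^{in}(x)/\eps}\,.
$$
Under mild assumptions, its Wigner transform converges as $\eps\to0$ to the image $\mu(t)$ of the measure $|a^{in}(x)|^2\delta_{\nabla S^{in}(x)}$ under the classical flow \cite{LP}. The initial measure is \emph{monokinetic}: it has a single momentum above each position. This property is lost when the flow folds the graph of $\nabla S^{in}$, which raises two questions.

\smallskip
\noindent
\textbf{Problem A.} How many trajectories issued from the initial graph reach a given point, and how large is the set where they focus?

\smallskip
\noindent
\textbf{Problem B.} Is $\mu(t)$, above almost every point, a finite sum of Dirac masses with the weights predicted by geometric optics?

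\smallskip
Bardos, Golse, Markowich and Paul \cite{BGMP} settled both questions for momentum profiles whose gradient lies locally in the Lorentz space $L^{N,1}$. Problem A is answered by their Theorem 2.3, and Problem B by their Theorems 2.7 and 2.8. Besides degree theory, their proof relies on three substantial results:
\begin{itemize}
\item the theorems of Kauhanen, Koskela and Mal\'y \cite{KKM}, by which such maps are differentiable a.e.\ and send negligible sets to negligible sets;
\item the area formula for these maps, usually obtained by cutting them into Lipschitz pieces and applying Federer's formula \cite{Fed};
\item the coarea formula of Mal\'y, Swanson and Ziemer \cite{MSZ}, whose proof combines the Lipschitz coarea formula with capacitary estimates in Orlicz spaces.
\end{itemize}
We know of no other proof. The later paper \cite{BGMP2} refers to \cite{BGMP} for these theorems.

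The proof below quotes none of these results. We bound the volume swept by a short tube of trajectories, starting directly from the definition of $L^{N,1}$. Adding up these bounds over cubes shows that the caustic is negligible and that almost every space-time fiber has finite length. Above a point outside the caustic, the fiber at fixed time is compact and discrete, hence finite. The preimage of a small ball centered at such a point is therefore a finite union of approximate ellipsoids. Their volumes give the transported density, and the bound on the number of folds is a special case of this computation. The change of variables formula thus comes out at the end of the argument instead of being assumed at the start.

The individual ideas are classical, and our contribution is the short route through them. Lemma \ref{L-Osc} is a known result. The differentiability statement is due to Calder\'on \cite{Cal} for Orlicz classes and to Stein \cite{Stein} for $L^{N,1}$. The oscillation bound is the condition of Rad\'o and Reichelderfer \cite{RR}, obtained in \cite{KKM} by passing from the Lorentz space to an Orlicz class (see also \cite{CT}). We follow that idea with an explicit Orlicz function, and split a potential at an adjustable radius as in Hedberg \cite{Hed}. The two covering arguments are those of Sard \cite{Sard} and of Eilenberg's inequality (see \cite{EH}). Lemma \ref{L-Dens} is a weighted form of Kac's counting formula \cite{Kac}. Compare \cite{GH} in dimension one, and Chapter 6 of \cite{AW}, where this formula is used to prove the area formula for $C^1$ maps. The compactness argument for the finiteness of fibers appears in \cite{BGMP} for $C^1$ profiles.

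Section \ref{S-Main} states the theorems and the three textbook facts that we use. The tube estimate is proved in section \ref{S-Tube}, and the two theorems in sections \ref{S-Folds} and \ref{S-Meas}.

\section{Main results: answering Problems A and B}\label{S-Main}

\subsection{The Hamiltonian and the initial measure}

The setting is that of \cite{BGMP}. Vectors carry the Euclidean norm and matrices the operator norm. The symbol $\scrL^N$ stands for Lebesgue measure, to which ``negligible'' and ``a.e.'' refer. Balls are open, and cubes are closed with edges parallel to the axes.

Let $H\in C^2(\bR^N\times\bR^N)$ satisfy
\begin{equation}\label{HypH}
|\nabla_\xi H|\le\kappa(1+|\xi|)\,,\qquad|\nabla_xH|\le h(|x|)+\kappa|\xi|\,,\qquad|\nabla^2H|\le\kappa\,,
\end{equation}
where $\kappa>0$, and $h\ge0$ is continuous with $h(r)=o(r)$ as $r\to+\infty$. The vector field $(\nabla_\xi H,-\nabla_xH)$ is $C^1$ and $\kappa$-Lipschitz. Hence its flow $\Phi_t=(X_t,\Xi_t)$ is global, is of class $C^1$ in $(t,x,\xi)$, and satisfies
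\begin{equation}\label{DPhi}
|D\Phi_t|\le e^{\kappa|t|}\,.
\end{equation}

The momentum profile is a continuous map $U^{in}:\bR^N\to\bR^N$, not necessarily a gradient. The growth assumption is\footnote{The limit is misprinted as $|y|\to0$ in the arXiv version of \cite{BGMP}, whose numbering we follow.}
\begin{equation}\label{Sublin}
|U^{in}(y)|=o(|y|)\quad\hbox{ as }|y|\to\infty\,.
\end{equation}
The regularity assumption is that the distributional gradient $DU^{in}$ has entries in $L^{N,1}_{loc}$. Equivalently, $DU^{in}\in L^1_{loc}$ and, for each cube $K$,
\begin{equation}\label{Lorentz}
\int_0^\infty\scrL^N(\{y\in K:|DU^{in}(y)|>\lambda\})^{1/N}d\lambda<\infty\,.
\end{equation}

The position at time $t$ of the particle starting from $y$ is
$$
F_t(y)=F(t,y):=X_t(y,U^{in}(y))\,.
$$
Let $E$ be the set of points where $U^{in}$ is not differentiable. Put $J_t:=|\det DF_t|$ outside $E$ and $J_t:=0$ on $E$, and define
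$$
P_t:=\{J_t>0\}\,,\qquad Z_t:=\{J_t=0\}\setminus E\,,\qquad C_t:=F_t(Z_t\cup E)\,.
$$
The set $C_t$ is the caustic fiber. Thus $x\notin C_t$ means that $F_t^{-1}(\{x\})\subset P_t$.

Given a probability density $\rho^{in}$ on $\bR^N$, the monokinetic measure $\mu^{in}$ is the image of $\rho^{in}\scrL^N$ under $y\mapsto(y,U^{in}(y))$. The transported measure and its marginal in $x$ are
$$
\mu(t):=\Phi_t\#\mu^{in}\,,\qquad\rho(t)=F_t\#(\rho^{in}\scrL^N)\,.
$$
Finally, $\Lambda_t$ is the image under $\Phi_t$ of the graph of $U^{in}$.

\subsection{Answering Problem A: the number of folds}

Let $\cN_R(t,x)\in[0,\infty]$ be the number of solutions of $F_t(y)=x$ with $|y|\le R$. The next statement is Theorem 2.3 of \cite{BGMP}, with the exceptional set in (c) made explicit.

\begin{Thm}\label{T-Folds}
Let $U^{in}$ be continuous and satisfy \eqref{Sublin}, and let $t\in\bR$ and $T>0$.

\smallskip
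\noindent
a) The map $F_t$ is proper and onto, and $\sup_{|s|\le T}|F_s(y)-y|=o(|y|)$ as $|y|\to\infty$.

\smallskip
If \eqref{Lorentz} also holds, then $E$ is negligible and the following statements are true.

\smallskip
\noindent
b) One has $J_t\in L^1_{loc}(\bR^N)$.

\noindent
c) The fiber $F_t^{-1}(\{x\})$ is finite for every $x\notin C_t$, hence for a.e.\ $x$.

\noindent
d) For every $R>0$ and every integer $n\ge1$,
$$
\scrL^N(\{x:\cN_R(t,x)\ge n\})\le\frac1ne^{N\kappa|t|}\,\big\|1+|DU^{in}|\big\|^N_{L^N(B(0,R))}\,.
$$
e) One has $\scrL^N(C_t)=0$.

\noindent
f) For a.e.\ $x$, one has $\scrH^1(\{(s,y)\in[-T,T]\times\bR^N:F_s(y)=x\})<\infty$.
\end{Thm}

\subsection{Answering Problem B: the transported measure}

The next statement gathers Theorems 2.7 and 2.8 of \cite{BGMP}.

\begin{Thm}\label{T-Meas}
Let $U^{in}$ be continuous and satisfy \eqref{Sublin} and \eqref{Lorentz}, and let $t\in\bR$.

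\smallskip
\noindent
a) One has $\Supp\mu(t)\subset\Lambda_t$.

\noindent
b) The absolutely continuous and singular parts of $\rho(t)$ are
$$
\rho_a(t)=F_t\#(\rho^{in}\indc_{P_t}\scrL^N)\,,\qquad\rho_s(t)=F_t\#(\rho^{in}\indc_{Z_t}\scrL^N)\,,
$$
and $\rho_s(t)$ is carried by $C_t$.

\noindent
c) One has $\rho(t)(C_t)=0\Leftrightarrow\rho(t)(\bR^N\setminus C_t)=1\Leftrightarrow\rho^{in}=0$ a.e.\ on $Z_t$.

\noindent
d) When the conditions in (c) hold, $\rho(t)\ll\scrL^N$. Its density, and the disintegration of $\mu(t)$ with respect to $\scrL^N$ and the projection $(x,\xi)\mapsto x$, are given for a.e.\ $x$ by
$$
\rho(t,x)=\sum_{F_t(y)=x}\frac{\rho^{in}(y)}{J_t(y)}\,,\qquad
\mu(t,x,\cdot)=\sum_{F_t(y)=x}\frac{\rho^{in}(y)}{J_t(y)}\,\delta_{\Xi_t(y,U^{in}(y))}\,.
$$
\end{Thm}

\subsection{What is taken for granted}

Beyond the basics of integration and of ordinary differential equations, we use three facts.

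\smallskip
\noindent
(i) \emph{Lebesgue's differentiation theorem} (Theorems 7.7 and 7.14 in \cite{Rudin}). Almost every point is a Lebesgue point of a given integrable function. For a finite Borel measure $\nu$ on $\bR^N$, the ratio $\nu(B(x,\eps))/\scrL^N(B(x,\eps))$ converges for a.e.\ $x$, as $\eps\to0$, to the density of the absolutely continuous part of $\nu$.

\smallskip
\noindent
(ii) \emph{The potential estimate} (Lemma 7.16 in \cite{GT}), obtained by integrating the gradient along segments. If $v$ is a $W^{1,1}$ vector field on a cube $Q$, with mean $v_Q$, then
\begin{equation}\label{Pot}
|v(y)-v_Q|\le c_N\int_Q|Dv(z)|\,|z-y|^{1-N}dz\quad\hbox{ for a.e. }y\in Q\,.
\end{equation}

\smallskip
\noindent
(iii) \emph{Brouwer's theorem}: a continuous map of a closed ball into itself has a fixed point. It serves only to prove that $F_t$ is onto. It cannot be avoided, since this surjectivity for $H=\frac12|\xi|^2$ and bounded $U^{in}$ implies Brouwer's theorem.

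\section{The volume of a tube of trajectories}\label{S-Tube}

In this section, $U^{in}$ is continuous and satisfies \eqref{Lorentz}. We fix an integer $m\ge1$ and set $K:=[-m,m]^N$. The letter $c$ denotes constants depending only on $N,m,H,U^{in}$.

\begin{Lem}\label{L-Osc}
There is a nonnegative $w\in L^1(K)$ such that
$$
(\diam U^{in}(Q))^N\le\int_Qw\,dy\quad\hbox{ for every cube }Q\subset K\,.
$$
Moreover $DU^{in}\in L^N(K)$, and $U^{in}$ is differentiable a.e.\ in $K$, with differential $DU^{in}$.
\end{Lem}

\begin{proof}
Set
$$
a(\lambda):=e^{-\lambda}+\scrL^N(\{y\in K:2|DU^{in}(y)|>\lambda\})^{1/N}\,,\qquad\phi(s):=\int_0^sa(\lambda)^{1-N}d\lambda\,.
$$
Then $a\in L^1(0,\infty)$ by \eqref{Lorentz}, while $\phi$ is finite, continuous and increasing, with $\phi(0)=0$. By Fubini's theorem,
\begin{equation}\label{Orlicz}
\int_K\phi(2|DU^{in}|)\,dy\le\int_0^\infty a^{1-N}a^N\,d\lambda=\|a\|_{L^1}<\infty\,.
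\end{equation}
Since $a$ decreases, $\lambda a(\lambda)\le\|a\|_{L^1}$. Hence $s^N\le c\,\phi(s)$, and $DU^{in}\in L^N(K)$.

Let $A$ be a constant matrix and $v(y):=U^{in}(y)-Ay$. The function $\phi(|Dv|)$ is at most $\phi(2|DU^{in}|)+\phi(2|A|)$, so it is integrable on $K$ by \eqref{Orlicz}. For any measurable set $S$ and any $r>0$, separating $|z-y|<r$ from $|z-y|\ge r$ gives
$$
\int_S|z-y|^{1-N}dz\le c\,r+r^{1-N}\scrL^N(S)\,.
$$
Take $S=\{z\in Q:|Dv(z)|>\lambda\}$ and $r=\delta a(\lambda)$ with $\delta>0$, and integrate in $\lambda$:
$$
\int_Q|Dv(z)|\,|z-y|^{1-N}dz\le c\,\delta\|a\|_{L^1}+\delta^{1-N}\int_Q\phi(|Dv|)\,dz\,.
$$
Let $\delta^N$ decrease to the value of the last integral. By \eqref{Pot} and the continuity of $v$,
\begin{equation}\label{Osc}
(\diam v(Q))^N\le c\int_Q\phi(|DU^{in}-A|)\,dz\quad\hbox{ for every cube }Q\subset K\,.
\end{equation}
The case $A=0$ is the first assertion, with $w=c\,\phi(|DU^{in}|)$.

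Almost every interior point $y$ of $K$ is a Lebesgue point of $\phi(|DU^{in}-A|)$ for all rational matrices $A$ at once. At such a point, \eqref{Osc} applied to the cube of center $y$ and side $2|z|$ yields
$$
\varlimsup_{z\to0}\frac{|U^{in}(y+z)-U^{in}(y)-DU^{in}(y)z|}{|z|}\le d+c\,\phi(d)^{1/N}\,,\qquad d:=|DU^{in}(y)-A|\,.
$$
Since $d$ can be made arbitrarily small, the left hand side vanishes.
\end{proof}

\begin{Lem}\label{L-Tube}
There is a nonnegative $W\in L^1(K)$ such that
$$
\scrL^N(F(I\times Q))\le\int_QW\,dy
$$
whenever $Q\subset K$ is a cube of side $\ell$ and $I\subset[-m,m]$ is a closed interval of length at most $\ell$, possibly reduced to a point.
\end{Lem}

\begin{proof}
The $C^1$ map $(t,x,\xi)\mapsto X_t(x,\xi)$ is Lipschitz on bounded sets. Hence the compact set $F(I\times Q)$ has diameter at most $c\,(\ell+\diam U^{in}(Q))$. By Lemma \ref{L-Osc}, its measure is at most $c\int_Q(1+w)\,dy$.
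\end{proof}

\section{Proof of Theorem \ref{T-Folds}}\label{S-Folds}

\subsection{Proof of statements (a) and (b)}

Given $\eta\in(0,1)$, pick $c_\eta$ such that $h(r)\le c_\eta+\eta r$ for all $r\ge0$. Let $u(s):=|F_s(y)-y|+|\Xi_s(y,U^{in}(y))|$. By \eqref{HypH},
$$
|u'|\le\kappa+c_\eta+\eta|y|+(2\kappa+1)u\quad\hbox{ a.e.},
$$
and Gronwall's inequality gives
$$
\sup_{|s|\le T}|F_s(y)-y|\le e^{(2\kappa+1)T}\big(|U^{in}(y)|+T(\kappa+c_\eta+\eta|y|)\big)\,.
$$
Since $\eta$ is arbitrary, \eqref{Sublin} shows that the left hand side is $o(|y|)$. In particular, the continuous map $F_t$ is proper. Given $x$, the map $G(y):=x+y-F_t(y)$ satisfies $|G(y)|\le M+\frac12|y|$ for some $M>0$. It therefore has a fixed point $y$ in $\overline{B(0,2M)}$, and $F_t(y)=x$. This proves (a).

From now on we assume \eqref{Lorentz}. By Lemma \ref{L-Osc}, the set $E$ is negligible, $J_t$ is measurable and $DU^{in}\in L^N_{loc}$. The chain rule and \eqref{DPhi} give
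\begin{equation}\label{BdJ}
J_t\le|DF_t|^N\le e^{N\kappa|t|}(1+|DU^{in}|)^N\quad\hbox{ a.e.},
\end{equation}
which proves (b).

\subsection{Proof of statement (e)}

We show that
\begin{equation}\label{Sard}
F_t(Z_t\cup S)\hbox{ is negligible for every negligible set }S\,.
\end{equation}
Statement (e) is the case $S=E$. Take $m\ge|t|$, and $K,W$ as in section \ref{S-Tube}. Let $\eps>0$ and let $O\supset S$ be open. Call a dyadic cube $Q\subset K$ \emph{good} if
$$
\scrL^N(F_t(Q))\le\int_Q(\eps+W\indc_O)\,dy\,.
$$
If $y\in(Z_t\cup S)\cap K$, every dyadic cube $Q\subset K$ which contains $y$ and has small enough side $\ell$ is good. For $y\in S$, this follows from Lemma \ref{L-Tube} as soon as $Q\subset O$. For $y\in Z_t$, the matrix $DF_t(y)$ is singular, so $F_t(Q)$ lies within $O(\ell)$ of $F_t(y)$ and within $o(\ell)$ of a hyperplane, and has measure $o(\ell^N)$.

Thus the maximal good cubes cover $(Z_t\cup S)\cap K$. They have disjoint interiors, so their images have total measure at most $\eps\scrL^N(K)+\int_{O\cap K}W\,dy$. Letting $\eps$ and $\scrL^N(O)$ tend to $0$, and then $m$ to infinity, proves \eqref{Sard}.

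\subsection{Proof of statement (c)}

If $y\in P_t$, the matrix $DF_t(y)$ is invertible. Hence, for every large enough integer $k$,
\begin{equation}\label{Expand}
|F_t(z)-F_t(y)|\ge\tfrac1k|z-y|\quad\hbox{ whenever }|z-y|\le\tfrac1k\,.
\end{equation}
For $x\notin C_t$, all points of $F_t^{-1}(\{x\})$ are therefore isolated. This set is compact by (a), so it is finite.

\subsection{Proof of statement (d)}

The following computation will also give Theorem \ref{T-Meas}.

\begin{Lem}\label{L-Dens}
Let $f:\bR^N\to[0,\infty)$ be integrable. The absolutely continuous part of $\nu:=F_t\#(f\scrL^N)$ has density
$$
\sum_{F_t(y)=x}\frac{f(y)}{J_t(y)}\quad\hbox{ for a.e. }x\,.
$$
\end{Lem}

\begin{proof}
Apply \eqref{Sard} to the union of $E$ and of the set of non-Lebesgue points of $f$. Together with (c), this shows that, for a.e.\ $x$, the fiber $F_t^{-1}(\{x\})$ consists of finitely many points $y_1,\ldots,y_n\in P_t$, all of them Lebesgue points of $f$. Fix such an $x$.

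Choose $k$ so large that \eqref{Expand} holds at each $y_j$ and that the balls $B(y_j,1/k)$ are disjoint. Outside these balls, $|F_t-x|$ has a positive lower bound, because $F_t$ is continuous and proper. For small $\eps$, it follows from \eqref{Expand} that $F_t^{-1}(B(x,\eps))$ lies in the disjoint union of the balls $B(y_j,k\eps)$. Hence
$$
\frac{\nu(B(x,\eps))}{\eps^N}=\sum_{j=1}^n\int_{B(0,k)}f(y_j+\eps z)\,\indc_{\{|F_t(y_j+\eps z)-x|<\eps\}}\,dz\,.
$$
As $\eps\to0$, the first factor tends to $f(y_j)$ in $L^1(B(0,k))$. The second tends a.e.\ to the indicator function of the ellipsoid $\{|DF_t(y_j)z|<1\}$. This ellipsoid lies in $B(0,k)$ by \eqref{Expand}, and its volume is $\scrL^N(B(0,1))/J_t(y_j)$. Therefore
$$
\frac{\nu(B(x,\eps))}{\scrL^N(B(x,\eps))}\to\sum_{j=1}^n\frac{f(y_j)}{J_t(y_j)}\,,
$$
and Lebesgue's differentiation theorem concludes the proof.
\end{proof}

For $f=J_t\indc_{\overline{B(0,R)}}$, the sum in the lemma is $\cN_R(t,x)$, which is thus measurable in $x$. The mass of the absolutely continuous part of $\nu$ is at most that of $\nu$, so
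$$
n\,\scrL^N(\{x:\cN_R(t,x)\ge n\})\le\int_{\bR^N}\cN_R(t,x)\,dx\le\int_{B(0,R)}J_t\,dy\,.
$$
Statement (d) now follows from \eqref{BdJ}.

\subsection{Proof of statement (f)}

Take $m,K,W$ as in section \ref{S-Tube}. Cut $[-m,m]\times K$ into $k^{N+1}$ equal cubes $I\times Q$, each of diameter $c/k$, and let $n_k(x)$ be the number of those which meet $F^{-1}(\{x\})$. There are $k$ intervals $I$, so Lemma \ref{L-Tube} gives
$$
\int_{\bR^N}\frac{n_k(x)}k\,dx=\frac1k\sum_{I,Q}\scrL^N(F(I\times Q))\le\int_KW\,dy\,.
$$
By the definition of Hausdorff measure and by Fatou's lemma,
$$
\scrH^1\big(F^{-1}(\{x\})\cap[-m,m]^{N+1}\big)\le c\varliminf_{k\to\infty}\frac{n_k(x)}k<\infty\quad\hbox{ for a.e. }x\,.
$$
For a.e.\ $x$, this holds for all integers $m$ at once. The set in (f) is bounded by (a), so it lies in $[-m,m]^{N+1}$ for some $m$. This ends the proof of Theorem \ref{T-Folds}.\qed

\section{Proof of Theorem \ref{T-Meas}}\label{S-Meas}

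Since $\Phi_t$ is a homeomorphism, $\Lambda_t$ is closed. It has full $\mu(t)$-measure, which proves (a).

Next we claim that
\begin{equation}\label{Inverse}
P_t\cap F_t^{-1}(S)\hbox{ is negligible for every negligible set }S\,.
\end{equation}
For each $k$, cut the set of points $y\in P_t$ satisfying \eqref{Expand} into countably many pieces of diameter at most $1/k$. As $k$ varies, these pieces cover $P_t$. On each piece, $F_t$ is one-to-one with a $k$-Lipschitz inverse. A Lipschitz map between subsets of $\bR^N$ sends negligible sets to negligible sets, as one sees by covering them with balls. This proves \eqref{Inverse}.

Define $\rho_a(t)$ and $\rho_s(t)$ by the formulas in (b). Their sum is $\rho(t)$ since $E$ is negligible, and $\rho_a(t)\ll\scrL^N$ by \eqref{Inverse}. Choose a $\sigma$-compact set $Z'\subset Z_t$ with $Z_t\setminus Z'$ negligible. Then $\rho_s(t)$ is carried by the Borel set $F_t(Z')\subset C_t$, which is negligible by Theorem \ref{T-Folds} (e). This proves (b). It also shows that $C_t$ is $\rho(t)$-measurable, with
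$$
\rho(t)(C_t)=\rho_s(t)(\bR^N)=\int_{Z_t}\rho^{in}\,dy\,.
$$
Since $\rho(t)$ is a probability measure, (c) follows.

Finally, let $\chi\ge0$ be a bounded Borel function on $\bR^N\times\bR^N$, and apply Lemma \ref{L-Dens} to
$$
f(y):=\chi(\Phi_t(y,U^{in}(y)))\,\rho^{in}(y)\indc_{P_t}(y)\,.
$$
By \eqref{Inverse}, the measure $F_t\#(f\scrL^N)$ is absolutely continuous. Its mass is therefore the integral of its density:
$$
\int_{P_t}\chi(\Phi_t(y,U^{in}(y)))\rho^{in}(y)\,dy=\int_{\bR^N}\sum_{F_t(y)=x}\frac{\rho^{in}(y)}{J_t(y)}\,\chi(x,\Xi_t(y,U^{in}(y)))\,dx\,.
$$
If $\rho^{in}=0$ a.e.\ on $Z_t$, the left hand side equals $\int\chi\,d\mu(t)$. This is the formula for $\mu(t)$ in (d), and taking $\chi$ independent of $\xi$ gives the formula for $\rho(t)$.\qed

\end{document}
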